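\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\k}{{\bf k}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\pol}{{\rm pol}}
\newcommand{\mol}{{\rm mol}}
\newcommand{\nf}{n_{\rm F}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Low-temperature thermodynamics of the polaron-molecule transition\\ and the maximum of the contact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a mobile impurity in an ideal Fermi gas near the polaron-molecule transition. Variational calculations predict a smooth thermal crossover, with a Tan contact that is non-monotonic in temperature only on the polaron side. Assuming the accepted quasiparticle structure of the ground state, we derive the low-temperature thermodynamics to all orders in the particle-hole dressing. The free energy of each quasiparticle contains a nonanalytic $T^2\ln T$ term, whose coefficient is fixed exactly by its effective mass and by the number $\Delta N$ of fermions in its dressing cloud. At the transition, this term gives the contact an infinite initial slope. A line of extrema of the contact therefore ends at the transition, and it arrives from the polaron side when $m_\pol\Delta N_\pol^2>m_\mol(1-\Delta N_\mol)^2$ and from the molecule side when the inequality is reversed. We give examples of both cases. From separate microscopic expansions, we also obtain the temperature of the contact maximum in closed form. For an impurity of mass $M$ much larger than the fermion mass $m$, it is $T_*/T_F=[12m/(\pi^3Mk_F|a|)]^{1/2}$ at any fixed negative scattering length $a$.
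\end{abstract}

\maketitle

\section{Introduction}

An impurity that attracts the particles of a Fermi sea is one of the simplest strongly correlated quantum systems, and it can be realized with tunable interactions in ultracold gases~\cite{Massignan2014,Schirotzek2009,Yan2019,Ness2020}. At weak attraction its ground state is a polaron, i.e., the impurity dressed by particle-hole pairs. At strong attraction it is a dressed molecule. The two energies cross at a sharp transition, located at $1/k_Fa\simeq0.88$ for equal masses~\cite{Prokofev2008,Punk2009,Combescot2009,Vlietinck2013}.

Experiments are performed at nonzero temperature, which raises the question of what remains of this transition. References~\cite{Ness2020,Cui2020} modeled the system as an ideal mixture of polarons and molecules and found a smooth crossover. Parish, Adlong, Liu and Levinsen~\cite{Parish2021} obtained the crossover numerically from a finite-temperature ansatz with one particle-hole pair. Building on Ref.~\cite{Liu2020}, they proposed a thermodynamic signature: the Tan contact passes through a maximum as a function of temperature on the polaron side, and decreases monotonically on the molecule side.

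This proposal has not been tested by a controlled method. Auxiliary-field Monte Carlo supports the variational contact on the polaron side, but the sign problem prevents it from probing the transition~\cite{Ramachandran2024}. For heavy impurities, the mass-gap approach treats the recoil at mean-field level~\cite{Ramos2026a,Gong2026}, while the recent diagrammatic Monte Carlo results are for zero temperature and unitarity~\cite{Ramos2026b}.

Here we solve the low-temperature problem without truncating the number of particle-hole pairs. We show that the ideal mixture is the correct leading term, and we calculate the first correction to it. This correction is a $T^2\ln T$ term in the free energy, with a coefficient given by ground-state quantities alone. It decides on which side of the transition the contact is non-monotonic at low temperature, and so it replaces the proposed signature by an explicit criterion. We also locate the contact maximum analytically for a heavy impurity at arbitrary coupling, and for any mass at weak coupling.

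Section~\ref{sec:model} defines the model and states the assumption behind our low-energy approach. Section~\ref{sec:lowT} derives the free energy, the crossover and the criterion. These results have the status of Landau Fermi-liquid theory: they hold to all orders in the interaction, but we do not prove convergence of the series. Section~\ref{sec:limits} treats three limits directly from the microscopic model, and Sec.~\ref{sec:conc} concludes. The power counting and the recoil correction are derived in the appendices.

\section{Model}\label{sec:model}

A single impurity of mass $M$ interacts with spin-polarized fermions of mass $m$ according to
\begin{align}\label{eq:H}
\hat H={}&\sum_\k \frac{k^2}{2m}\hat c^\dag_\k\hat c_\k+\sum_\p\frac{p^2}{2M}\hat d^\dag_\p\hat d_\p\nn\\
&+g\sum_{\k\p\q}\hat c^\dag_{\k}\hat d^\dag_{\p}\hat d_{\p-\q}\hat c_{\k+\q},
\end{align}
where $\hbar$, $k_B$ and the volume are set to one. With the reduced mass $m_r=mM/(m+M)$ and a cutoff $\Lambda\to\infty$, the scattering length $a$ enters through
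\begin{align}\label{eq:g}
\frac1g=\frac{m_r}{2\pi a}-\frac{m_r\Lambda}{\pi^2}.
\end{align}
We exclude impurities light enough to form trimers or larger clusters. The fermion density is $n=k_F^3/6\pi^2$, the Fermi energy is $E_F=T_F=k_F^2/2m$, and the density of states at the Fermi level is $N_0=mk_F/2\pi^2$. We write
\begin{align}
x=1/k_Fa,\qquad t=T/T_F,\qquad \beta=1/T,
\end{align}
and denote the position of the transition by $x_0$.

\subsection{Thermodynamic quantities}

Let $Z$ be the ratio of the grand partition functions with and without the impurity. The impurity free energy $\Delta F$ and the contact $C$~\cite{Tan2008,Liu2020} are given by
\begin{align}\label{eq:def}
Z=\left(\frac{MT}{2\pi}\right)^{3/2}e^{-\beta\Delta F},\qquad
C=-\frac{C_0}{E_F}\frac{\partial\Delta F}{\partial x},
\end{align}
where $C_0=4\pi k_Fm_r/m$. For $M=m$ these are the definitions of Ref.~\cite{Parish2021}.

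Temperature is always varied at fixed $n$. The Fermi function $\nf(\epsilon)$ then obeys
\begin{align}\label{eq:dn}
\partial_T\nf=\nf(1-\nf)\frac{\epsilon-\bar\epsilon}{T^2},\qquad
\bar\epsilon=\mu-T\frac{d\mu}{dT},
\end{align}
with $\mu$ the chemical potential. Let $[h]=\int_0^\infty d\epsilon\,(-\partial_\epsilon\nf)h$. The density constraint reads $[\epsilon^{3/2}]=E_F^{3/2}$, and $dn/dT=0$ gives $\bar\epsilon=[\epsilon^{3/2}]/[\epsilon^{1/2}]$. Since $[1]<1$, H\"older's inequality gives $[\epsilon^{1/2}]<E_F^{1/2}$. Hence
\begin{align}\label{eq:ebar}
\bar\epsilon>E_F\quad\text{for all }T>0 .
\end{align}
The limits are $\bar\epsilon\simeq E_F(1+\pi^2t^2/12)$ for $t\ll1$ and $\bar\epsilon\simeq3T/2$ for $t\gg1$.

\subsection{Low-energy approach}\label{sec:eft}

The low-temperature analysis assumes the ground-state picture found in Refs.~\cite{Prokofev2008,Combescot2009,Vlietinck2013}. Near $x_0$, the low-energy states consist of one quasiparticle $\alpha\in\{\pol,\mol\}$ of small momentum, together with fermions and holes near the Fermi surface. The quasiparticle energies, measured with $\hat H-\mu\hat N$, are $E_\alpha+p^2/2m_\alpha$ with $0<m_\alpha<\infty$. They cross at $x_0$ with different slopes. As usual in Fermi-liquid theory, we take the remaining degrees of freedom to generate smooth vertices. Far from $x_0$, only the lower quasiparticle is needed.

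Keeping quasiparticle momenta $p\ll k_F$ and fermions in a thin shell around $k_F$, we have
\begin{align}\label{eq:Heff}
\hat H_{\rm eff}={}&\sum_\k\xi_\k\hat c^\dag_\k\hat c_\k+\sum_{\alpha\p}\Big(E_\alpha+\frac{p^2}{2m_\alpha}\Big)\hat a^\dag_{\alpha\p}\hat a_{\alpha\p}\nn\\
&+\sum_{\ell\ge0}\hat V_\ell ,
\end{align}
where $\xi_\k=k^2/2m-\mu$. The vertex $\hat V_\ell$ contains one factor $\hat a^\dag\hat a$ and $\ell$ fermion operators, normal ordered with respect to the Fermi sea. The term $\hat V_0$ contains higher powers of $p$ and the counterterms that keep $E_\alpha$ and $m_\alpha$ at their exact values. None of the vertices is assumed to be weak.

Fermion number conservation requires $\ell$ to be odd when a polaron and a molecule are interconverted, and even otherwise. Momentum conservation forbids $\ell=1$, because a slow quasiparticle cannot absorb a momentum $k_F$. Conversion thus involves at least three fermions, as noted in Ref.~\cite{Bruun2010}.

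For the same reason, $\hat V_2$ describes nearly forward scattering. At zero momentum and energy it reduces to one amplitude $f_\alpha$, which is the interaction energy of the quasiparticle with one extra fermion at the Fermi surface. Following Ref.~\cite{Bruun2008}, we fix it thermodynamically. Raising $\mu$ by $d\mu$ adds $N_0d\mu$ such fermions. It also lowers $E_\mol$ directly by $d\mu$, since the molecule contains a fermion. Defining $\eta_\alpha=N_0f_\alpha$ and $\Delta N_\alpha=-\partial E_\alpha/\partial\mu$, we obtain
\begin{align}\label{eq:ward}
\eta_\pol=-\Delta N_\pol,\qquad \eta_\mol=1-\Delta N_\mol .
\end{align}
The forward limit is unambiguous, because the fermions do not interact with each other and the loop corrections to $f_\alpha$ converge at low energy (Appendix~\ref{app:power}). In the model~\eqref{eq:H}, $E_\alpha/E_F$ depends on $\mu$ only through $x$, so that
\begin{align}\label{eq:dN}
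\Delta N_\alpha=-\frac{E_\alpha}{E_F}-\frac{xC_\alpha}{2C_0},
\end{align}
where $C_\alpha$ is the zero-temperature contact of branch $\alpha$.

\section{Impurity thermodynamics at low temperature}\label{sec:lowT}

\subsection{Free energy and contact}

In the expansion of $Z$, the quasiparticle follows a closed Brownian path in imaginary time. Its displacement ${\bf r}$ over a time $\tau$ is Gaussian, with variance
\begin{align}\label{eq:s}
s(\tau)=\frac{\tau(\beta-\tau)}{\beta m_\alpha}
\end{align}
per component. Let $\tau_0$ be the inverse energy cutoff of Eq.~\eqref{eq:Heff}. When both $\tau$ and $\beta-\tau$ greatly exceed $\tau_0$, the displacement is much smaller than the distance traveled by a fermion. The fermion propagator along the path is then
\begin{align}\label{eq:G}
{\cal G}(r,\tau)=\sum_\k\frac{e^{i\k\cdot{\bf r}-\xi_\k\tau}}{1+e^{-\beta\xi_\k}}
\simeq N_0\frac{\sin k_Fr}{k_Fr}\frac{\pi T}{\sin\pi T\tau}.
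\end{align}
This form is familiar from the theory of heavy particles in metals~\cite{Sols1987,Rosch1999}.

Because $r$ grows as $\sqrt\tau$, every vertex in Eq.~\eqref{eq:Heff} is irrelevant at low temperature. Appendix~\ref{app:power} establishes two consequences. First, histories that spend a time of order $\beta$ in each of the two branches have relative weight $o(t^2)$. Therefore
\begin{align}\label{eq:two}
e^{-\beta\Delta F}=\left(e^{-\beta\Delta F_\pol}+e^{-\beta\Delta F_\mol}\right)\left[1+o(t^2)\right].
\end{align}
This is the structure known from finite-size scaling at first-order transitions~\cite{Borgs1990}, with $\beta$ in the role of the volume. Second, within each branch only one diagram can give a correction to $\ln Z$ larger than $O(t)$. It consists of two exact forward vertices $f_\alpha$ joined by a particle-hole pair.

This diagram equals $\delta\ln Z_\alpha=\frac\beta2\int d\tau\,K(\tau)$, where $K=f_\alpha^2\langle{\cal G}(r,\tau){\cal G}(r,\beta-\tau)\rangle$. The Gaussian average over ${\bf r}$ gives
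\begin{align}\label{eq:K}
K(\tau)=\eta_\alpha^2\left(\frac{\pi T}{\sin\pi T\tau}\right)^2\frac{1-e^{-2k_F^2s}}{2k_F^2s}.
\end{align}
The exponential is negligible at long times. With $u=T\tau$ and $\lambda=\eta_\alpha^2m_\alpha/2k_F^2$, we find
\begin{align}\label{eq:int}
\delta\ln Z_\alpha&=\lambda T\int_{T\tau_0}^{1/2}\frac{\pi^2\,du}{u(1-u)\sin^2\pi u}\nn\\
&=\lambda T\int_{T\tau_0}^{1/2}\!du\left[\frac1{u^3}+\frac1{u^2}+\frac{1+\pi^2/3}{u}+O(1)\right].
\end{align}

To identify these terms, consider the same diagram at $T=0$ for a quasiparticle of kinetic energy $\varepsilon=p^2/2m_\alpha$. The Fourier transform of $\sin^2(k_Fr)/(k_Fr)^2$ is $\pi^2/k_F^2q$ for $q<2k_F$. The energy shift is thus $-\int d\tau K_p(\tau)$, with
\begin{align}\label{eq:Kp}
K_p(\tau)&=\frac{\eta_\alpha^2}{\tau^2}\int\frac{d^3q}{8\pi k_F^2q}\,e^{-(q^2+2\p\cdot\q)\tau/2m_\alpha}\nn\\
&=\frac{\lambda}{\tau^3}\left[1+\frac23\varepsilon\tau+\frac4{15}\varepsilon^2\tau^2+\dots\right].
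\end{align}
The Boltzmann averages $\langle\varepsilon\rangle=3T/2$ and $\langle\varepsilon^2\rangle=15T^2/4$ turn the bracket into $1+u+u^2+\dots$. The terms $u^{-3}$ and $u^{-2}$ in Eq.~\eqref{eq:int} are therefore exactly the shifts of $E_\alpha$ and $m_\alpha$, and the counterterms cancel them.

The term $u^{-1}$ survives and produces a logarithm. In its coefficient $1+\pi^2/3$, the first part comes from a term $-\frac4{15}\lambda\varepsilon^2\ln(E_F/\varepsilon)$ in the dispersion, which is the real counterpart of the known $p^4$ decay rate~\cite{Bruun2008,Trefzger2014}. The second part comes from thermally excited particle-hole pairs. Corrections to Eq.~\eqref{eq:K} carry additional negative powers of $\tau$ and cannot alter the logarithm. The shift $\mu-E_F$ is of order $t^2$.

We thus arrive at our first main result,
\begin{align}\label{eq:F}
\frac{\Delta F_\alpha}{E_F}=\frac{E_\alpha}{E_F}-\frac32t\ln\frac{m_\alpha}{M}-A_\alpha t^2\ln\frac1t+O(t^2),
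\end{align}
with
\begin{align}\label{eq:A}
A_\alpha=\frac{3+\pi^2}{12}\,\frac{m_\alpha}{m}\,\eta_\alpha^2 .
\end{align}
The first two terms of Eq.~\eqref{eq:F} describe an ideal quasiparticle. The third is the impurity analog of the nonanalytic specific heat of a Fermi liquid~\cite{Chubukov2006}.

For equal masses at unitarity, the Monte Carlo values $E_\pol=-0.61E_F$ and $m_\pol=1.20m$~\cite{Prokofev2008,Pollet2012} give $A_\pol\simeq0.48$. The impurity energy $\Delta F-T\partial_T\Delta F$ then has no term linear in $T$, and it initially rises as $0.48E_Ft^2\ln(1/t)$. An increase is indeed seen in Ref.~\cite{Ramachandran2024}.

Differentiating Eq.~\eqref{eq:F} gives the contact of each branch,
\begin{align}\label{eq:Ca}
\frac{C_\alpha(T)-C_\alpha}{C_0}=\frac{3t}2\,\partial_x\ln m_\alpha+t^2\ln\frac1t\,\partial_xA_\alpha+O(t^2).
\end{align}
At fixed $x\ne x_0$, the initial slope of the contact is set by the effective mass of the ground state, while the other branch is exponentially suppressed. For equal masses, $m_\pol$ increases with $x$ and $m_\mol$ decreases~\cite{Prokofev2008,Combescot2009}. This accounts for the opposite initial trends found in Ref.~\cite{Parish2021}.

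\subsection{Polaron-molecule crossover}

Equation~\eqref{eq:two} gives
\begin{align}\label{eq:C}
C=(1-w)\,C_\pol(T)+w\,C_\mol(T)+o(t^2),
\end{align}
where $w=1/(1+e^{-y})$ is the probability of the molecule and
\begin{align}\label{eq:y}
y=\frac{E_\pol-E_\mol}{T}+\frac32\ln\frac{m_\mol}{m_\pol}-Dt\ln\frac1t+O(t).
\end{align}
Here $D=A_\pol-A_\mol$, that is,
\begin{align}\label{eq:D}
D=\frac{3+\pi^2}{12m}\left[m_\pol\Delta N_\pol^2-m_\mol(1-\Delta N_\mol)^2\right].
\end{align}
Let $\Delta C=C_\mol-C_\pol>0$ be the jump of the ground-state contact at $x_0$, and let $\sigma=\Delta C/C_0$. Then $E_\pol-E_\mol\simeq\sigma E_F(x-x_0)$. Taking $t\to0$ at fixed $(x-x_0)/t$ yields
\begin{align}\label{eq:scaling}
C\to C_\pol+\frac{\Delta C}{1+(m_\pol/m_\mol)^{3/2}e^{-\sigma(x-x_0)/t}} .
\end{align}
The dilute limit of the ideal mixture~\cite{Ness2020,Cui2020} is therefore asymptotically exact, provided the exact quasiparticle parameters are used. The crossover has a width of order $t/\sigma$, and the largest value of $\partial C/\partial x$ diverges as $\Delta C^2/4C_0t$.

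\subsection{Criterion for the contact signature}\label{sec:crit}

Equation~\eqref{eq:scaling} is monotonic in $t$, so the extrema of the contact are determined by the corrections. From Eqs.~\eqref{eq:C} and~\eqref{eq:y}, for small $t$ and $|x-x_0|$,
\begin{align}\label{eq:slope}
\frac{\partial C}{\partial t}\simeq{}&-\Delta C\,w(1-w)\left[\frac{\sigma(x-x_0)}{t^2}+D\ln\frac1t+O(1)\right]\nn\\
&+(1-w)\,\partial_tC_\pol+w\,\partial_tC_\mol .
\end{align}
The second line is bounded by Eq.~\eqref{eq:Ca}. We take $D\ne0$ at $x_0$. At the transition itself, $w$ tends to a constant between 0 and 1, and $\partial C/\partial t$ diverges logarithmically as $t\to0$.

Near the transition, the slope vanishes at a temperature $t_*$ given by
\begin{align}\label{eq:tstar}
t_*^2\ln\frac1{t_*}=\frac{\sigma}{D}\,(x_0-x),
\end{align}
with relative corrections of order $1/\ln t_*$. Along this line $(x-x_0)/t_*\to0$. The factor $w(1-w)$ thus stays finite, which justifies dropping the bounded terms. Equations~\eqref{eq:D} and~\eqref{eq:tstar} are our second main result. There are two cases.

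(i) If $D>0$, Eq.~\eqref{eq:tstar} has a solution only for $x<x_0$. The slope changes from positive to negative, so this is a maximum on the polaron side, and it moves to zero temperature as $x\to x_0$. For $x>x_0$, the bracket in Eq.~\eqref{eq:slope} is large and positive, and $w$ is bounded away from zero. The first line then dominates $(1-w)\partial_tC_\pol$. If $m_\mol$ decreases with $x$, the last term is also negative, and the contact decreases throughout the low-temperature region. This is the behavior proposed in Ref.~\cite{Parish2021}.

(ii) If $D<0$, the solution lies at $x>x_0$ and is a minimum. The contact is then non-monotonic on the \emph{molecule} side, and the proposed signature fails.

Section~\ref{sec:narrow} realizes both cases. For equal masses at a broad resonance we can offer only an estimate. Reference~\cite{Combescot2009} finds $m_\pol\simeq m_\mol$ at $x_0\simeq0.88$, and a molecule energy close to $E_\mol/E_F=-2x^2-1+1.18/\pi x$. The latter gives $\Delta N_\mol\simeq0.36$. By Eq.~\eqref{eq:dN}, the condition $D>0$ then becomes $\Delta C\gtrsim4k_F$.

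The polaron slope can be estimated from the secant through the two known crossing points, where $E_\pol/E_F+2x^2\simeq-0.57$ at $x=0.88$ and $-0.46$ at $x=1.27$~\cite{Punk2009}. This gives $\Delta C\approx5k_F$, which favors case (i). However, the estimate mixes two levels of approximation and the margin is small, so it does not settle the sign of $D$.

\subsection{Two dimensions}\label{sec:2d}

Under the same assumption, the calculation carries over to two dimensions. The factor $\sin(k_Fr)/k_Fr$ becomes the Bessel function $J_0(k_Fr)$, and $\langle J_0^2\rangle=e^{-k_F^2s}I_0(k_F^2s)\simeq(2\pi k_F^2s)^{-1/2}$. The two counterterms now leave the finite part (f.p.) of an integral,
\begin{align}
\delta\ln Z_\alpha=\frac{\eta_\alpha^2}2\sqrt{\frac{m_\alpha T}{2\pi k_F^2}}\;{\rm f.p.}\!\int_0^1\frac{\pi^2\,du}{\sqrt{u(1-u)}\sin^2\pi u}.
\end{align}
We insert $\pi^2/\sin^2\pi u=\sum_{j\in\mathbb Z}(u-j)^{-2}$. The terms $j=0,1$ have zero finite part. The others sum to $2\pi S$, where $S=\sum_{j\ge1}(j+\frac12)[j(j+1)]^{-3/2}\simeq1.035$. Hence
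\begin{align}\label{eq:2d}
\frac{\Delta F_\alpha}{E_F}\simeq\frac{E_\alpha}{E_F}-t\ln\frac{m_\alpha}M-\frac{\sqrt\pi S}{2}\sqrt{\frac{m_\alpha}m}\,\eta_\alpha^2\,t^{3/2}.
\end{align}
The role of $D$ is played by $\sqrt{m_\pol}\,\eta_\pol^2-\sqrt{m_\mol}\,\eta_\mol^2$, and the extremum lies at $t_*\propto|x-x_0|^{2/3}$, with $x$ the two-dimensional coupling.

\section{Contact maximum in controlled limits}\label{sec:limits}

We now calculate the position of the maximum from the microscopic model. The first two subsections do not use the assumption of Sec.~\ref{sec:eft}.

\subsection{Heavy impurity}

For $M=\infty$, the contact is a sum over single-particle states~\cite{Liu2020}, $C_s=\int d\epsilon\,\rho(\epsilon)\nf(\epsilon)$. With $k=\sqrt{2m\epsilon}$,
\begin{align}\label{eq:rho}
\rho(\epsilon)=\frac{8mk\,\Theta(\epsilon)}{k^2+a^{-2}}+\frac{8\pi}a\Theta(a)\,\delta\Big(\epsilon+\frac1{2ma^2}\Big).
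\end{align}
This contact decreases strictly with $T$ for every $a$. To see this, let $h(\epsilon)=1/(2m\epsilon+a^{-2})$. Since $\int_0^\infty d\epsilon\,k\,\partial_T\nf=0$, the continuum contributes to $\partial_TC_s$ the amount
\begin{align}
\frac{8m}{T^2}\int_0^\infty d\epsilon\,k\,\nf(1-\nf)(\epsilon-\bar\epsilon)\left[h(\epsilon)-h(\bar\epsilon)\right].
\end{align}
This is negative because $h$ is decreasing. The occupation of the bound state also decreases, by Eqs.~\eqref{eq:dn} and~\eqref{eq:ebar}. For $t\ll1$, the Sommerfeld expansion at fixed density gives
\begin{align}\label{eq:Cs}
C_s(T)-C_s(0)\simeq\frac{\pi^2T^2}{6}8mk_Fh'(E_F)=-\frac{2\pi^2k_Ft^2}{3(1+x^2)^2}.
\end{align}

Any maximum must therefore be caused by recoil. In a time $\beta$ the impurity wanders a distance of order $\sqrt{\beta/M}$, so the recoil is a perturbation with parameter $k_F^2/MT$. Appendix~\ref{app:recoil} derives the first-order free energy for all $T$ and $a$:
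\begin{align}\label{eq:F1}
F_1={}&\frac{C_s}{8\pi Ma}+\frac1{16\pi^2mM}\int d\epsilon\,\rho(\epsilon)\int_0^\infty d\epsilon'\,k'^3\nn\\
&\times\left[\frac{\nf(\epsilon)-\nf(\epsilon')}{\omega^2}L\Big(\frac{\omega}{2T}\Big)-\frac{\nf(\epsilon)}{\epsilon'^2}\right].
\end{align}
Here $\omega=\epsilon'-\epsilon$, $k'=\sqrt{2m\epsilon'}$ and $L(z)=\coth z-1/z$.

For $t\ll1$, the derivative $T\partial_TF_1$ is dominated by energies near $E_F$. We use $\int d\epsilon\,[\nf(\epsilon)-\nf(\epsilon+\omega)]=\omega$ and
\begin{align}
\int\frac{d\omega}\omega\,T\partial_TL\Big(\frac\omega{2T}\Big)=-\int dz\,L'(z)=-2 .
\end{align}
The result is
\begin{align}\label{eq:log}
T\partial_TF_1=-\frac{k_F^2}{\pi^2M(1+x^2)}\left[1+O(t)\right].
\end{align}
A logarithm in $T$ is expected for a particle subject to Ohmic friction~\cite{Hanggi2008}. When it is cut off at $T\sim k_F^2/M$, its coefficient agrees with the $M^{-1}\ln(M/m)$ correction to the ground-state energy reported in Ref.~\cite{Ramos2026b}.

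Combining Eqs.~\eqref{eq:def}, \eqref{eq:Cs} and~\eqref{eq:log}, we find for $m/M\ll t\ll1$ that
\begin{align}\label{eq:heavy}
t\frac{\partial C}{\partial t}\simeq-\frac{k_F}{(1+x^2)^2}\left[\frac{4\pi^2}3t^2+\frac{16}\pi\frac mM\,x\right].
\end{align}
The factor $(1+x^2)^{-2}$ is common to both terms. For any fixed $x<0$ and $m/M\to0$, the contact thus has a maximum at
\begin{align}\label{eq:Theavy}
\frac{T_*}{T_F}=\left(\frac{12}{\pi^3}\,\frac mM\,\frac1{k_F|a|}\right)^{1/2}.
\end{align}
This is our third main result. It is nonperturbative in $k_Fa$. It is also self-consistent, since both $t_*$ and $k_F^2/MT_*$ vanish as $\sqrt{m/M}$.

For $x>0$, both terms in Eq.~\eqref{eq:heavy} are negative. At higher temperatures the static contact dominates for either sign of $x$, and it decreases. In the range $T\gg k_F^2/M$, the contact therefore has one maximum for $x<0$ and none for $x>0$. The transition approaches $x_0=0$ as $M\to\infty$~\cite{Combescot2009}, so this confirms the signature of Ref.~\cite{Parish2021} for a heavy impurity in this temperature range.

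\subsection{Weak attraction}

Next we take $x\to-\infty$ at arbitrary fixed mass ratio. The maximum turns out to lie at $t\gg1$, so we expand in the fugacity $z=e^{\beta\mu}$. The first-order energy $nU$, with $U=2\pi a/m_r$, is independent of $T$. The full two-body term follows from the Beth-Uhlenbeck formula~\cite{Beth1937}:
\begin{align}
nT\Big(\frac{2\pi}{m_rT}\Big)^{3/2}\!\int_0^\infty\!\frac{dk}\pi\frac{a\,e^{-k^2/2m_rT}}{1+k^2a^2}\simeq nU-2\pi na^3T .
\end{align}

Pauli blocking first enters through the second-order term $-\frac12U^2\int_0^\beta d\tau\langle{\cal G}(r,\tau){\cal G}(r,\beta-\tau)\rangle$, where the average uses Eq.~\eqref{eq:s} with the bare mass $M$. We expand ${\cal G}(r,\tau)=e^{\mu\tau}\sum_{j\ge0}(-z)^j\phi(r,\tau+j\beta)$, with $\phi(r,\tau)=(m/2\pi\tau)^{3/2}e^{-mr^2/2\tau}$. The two contributions of order $z^2$ are equal, and they sum to
\begin{align}
&U^2z^2\;{\rm f.p.}\!\int_0^\beta d\tau\,\langle\phi(r,\beta+\tau)\phi(r,\beta-\tau)\rangle\nn\\
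&\quad=\frac{U^2n^2}T\,{\rm f.p.}\!\int_0^1\frac{du}{[(1-u)(1+bu)]^{3/2}}=\frac{4\pi^2a^2n^2}{mMT}.
\end{align}
Here $b=1+2m/M$, the endpoint divergence is removed by Eq.~\eqref{eq:g}, and the finite part of the integral is $2(b-1)/(b+1)^2$. Using $C=8\pi m_ra^2\partial_a\Delta F$, we obtain
\begin{align}
C\simeq16\pi^2na^2\left[1-3m_ra^2T-\frac{4\pi n|a|}{(m+M)T}\right].
\end{align}
The maximum lies at
\begin{align}\label{eq:Tweak}
\frac{T_*}{T_F}=\left(\frac8{9\pi}\,\frac mM\,\frac1{k_F|a|}\right)^{1/2}.
\end{align}
At this temperature both expansion parameters, $z$ and $|a|\sqrt{m_rT}$, vanish as $|k_Fa|^{3/4}$.

Equations~\eqref{eq:Theavy} and~\eqref{eq:Tweak} apply to a degenerate and a nondegenerate gas, respectively, yet they differ only in their prefactors, $0.62$ and $0.53$. Equation~\eqref{eq:Tweak} also shows that the maximum does not require a nearby molecular state.

\subsection{Narrow resonance}\label{sec:narrow}

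At a narrow Feshbach resonance with range parameter $R^*$, the impurity and a fermion couple to a closed-channel molecule of energy $\nu=-1/(2m_raR^*)$, with squared matrix element $g_R^2=\pi/m_r^2R^*$~\cite{Massignan2012,Trefzger2012}. For $k_FR^*\to\infty$ at fixed $\nu/E_F$, the quasiparticles are the bare impurity and the bare molecule, and the transition is at $\nu=E_F$.

To leading order, $C=4\pi w/R^*$ at any temperature, with $y=(\mu-\nu)/T+\frac32\ln(1+m/M)$. Thus $\partial_Ty=(\nu-\bar\epsilon)/T^2$. By Eq.~\eqref{eq:ebar}, the contact decreases at all $T$ on the molecule side, $\nu<E_F$. On the polaron side it first rises and eventually falls.

At large but finite $R^*$, the immediate vicinity of the transition is governed by $D$. The forward amplitudes at $\nu=E_F$ follow from second-order perturbation theory. A polaron at rest and a fermion at $k_F$ form a virtual molecule, at an energy cost $k_F^2/2(m+M)$. The same fermion blocks a virtual dissociation of the molecule that costs $k_F^2/2M$. Hence
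\begin{align}
f_\pol=-\frac{2(m+M)g_R^2}{k_F^2},\qquad f_\mol=\frac{2Mg_R^2}{k_F^2}.
\end{align}
With $m_\pol=M$ and $m_\mol=m+M$, we find $A_\pol/A_\mol=1+m/M$. Case (i) therefore holds for every mass ratio.

Now add a fixed weak background interaction $U_{\rm bg}$ between the molecule and the fermions. As $k_FR^*\to\infty$, we have $f_\pol\to0$ while $f_\mol\simeq U_{\rm bg}\ne0$. Then $D<0$, which realizes case (ii). A sharp transition thus does not by itself imply a monotonic contact on the molecule side.

In three dimensions this violation occurs only at exponentially low temperature, because $|D|\ln(1/t)$ must exceed the term $\pi^2/12$ that comes from $\mu(T)$. In two dimensions, $\mu(T)$ has no power-law shift, and the term $t^{3/2}$ in Eq.~\eqref{eq:2d} dominates by a power of $t$.

\section{Conclusion}\label{sec:conc}

We have derived the low-temperature thermodynamics of the polaron-molecule transition to all orders in the particle-hole dressing, within Fermi-liquid theory. The first correction to an ideal mixture of quasiparticles is nonanalytic in $T$ and is fixed by their masses and dressing clouds. It determines how the extremum of the contact reaches zero temperature at the transition, and from which side. The signature proposed in Ref.~\cite{Parish2021} holds near the transition when $D>0$ and fails when $D<0$. Away from the transition, Eqs.~\eqref{eq:Theavy} and~\eqref{eq:Tweak} give the position of the maximum with no adjustable parameters.

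Two quantities remain undetermined. The first is the regular $t^2$ term in Eq.~\eqref{eq:F}, which competes with the logarithm at current experimental temperatures. The second is the sign of $D$ for equal masses at a broad resonance. By Eqs.~\eqref{eq:dN} and~\eqref{eq:D}, this sign requires only the energy and the two contacts and effective masses at $x_0$. These are zero-temperature quantities, accessible to existing diagrammatic Monte Carlo methods.

All our results refer to vanishing impurity density at fixed temperature. At finite density they must be combined with the phase separation discussed in Ref.~\cite{Parish2021}.

\appendix

\section{Power counting}\label{app:power}

Each diagram for $Z$ contains one quasiparticle line that winds once around imaginary time. We first take $|E_\pol-E_\mol|\lesssim T$. Vertices separated by times much shorter than $\beta$ are grouped into a cluster. A cluster acts as a single vertex and obeys the conservation laws of Sec.~\ref{sec:eft}. Consider clusters at mutual time separations of order $\beta$, and let $\ell_i$ be the number of fermion lines joining cluster $i$ to the others. The value $\ell_i=1$ is forbidden.

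\emph{Clusters with $\ell_i\ge2$.} The time integral of each cluster gives a factor $\beta$. By Eq.~\eqref{eq:G}, a line between clusters $i$ and $j$ is bounded by a constant times $T/(1+k_Fr_{ij})$. Let $R_i$ be the distance from cluster $i$ to its nearest neighbor in space. Since $r_{ij}\ge R_i$ and $r_{ij}\ge R_j$,
\begin{align}
\prod_{\rm lines}\frac T{1+k_Fr_{ij}}\le\prod_i\frac{T^{\ell_i/2}}{(1+k_FR_i)^{\ell_i/2}}\le\prod_i\frac{T^{\ell_i/2}}{(k_FR_i)^{\gamma_i}},
\end{align}
where we choose $\gamma_i=1$ for $\ell_i=2$ and $\gamma_i=5/4$ for $\ell_i\ge3$.

The positions are Gaussian, with widths of order $\sqrt{\beta/m_\alpha}$. Their average converges: when $j\ge2$ clusters approach each other, the singularity has degree at most $5j/4$, which is less than the number $3(j-1)$ of relative coordinates. By scaling, each factor $(k_FR_i)^{-\gamma_i}$ then contributes $t^{\gamma_i/2}$. A local vertex thus costs a factor $t^{\ell_i/2-1+\gamma_i/2}$ or less. Additional powers of small momenta or energies only reduce it.

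We must also allow for the internal duration $\tau$ of a cluster. Without the spatial factors, attaching one more $\hat V_2$ is scale invariant, since its time integral compensates its two legs. A cluster with two or three external legs that splits into several interacting parts must have an internal fermion line between them. This line supplies a factor $(k_Fr)^{-1}\sim\tau^{-1/2}$. The corrections to the two-leg and three-leg vertices therefore converge at long times, and the former tends to the exact amplitude $f_\alpha$.

A cluster with more legs, such as a chain of vertices $\hat V_2$, can grow by at most a factor $\tau\lesssim\beta$ per additional pair of legs. At worst this cancels the factor $T$ of that pair. The cost of a cluster is therefore bounded by
\begin{align}\label{eq:cost}
\begin{cases}
t^{1/2}, & \ell_i=2,\\
t^{5/8}, & \ell_i\ge4\text{ even},\\
t^{9/8}, & \ell_i\ge3\text{ odd}.
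\end{cases}
\end{align}
The last two bounds are not optimal, but they suffice.

\emph{Clusters with $\ell_i=0$.} These are self-energy insertions. Their constant and $p^2$ parts are removed by the counterterms. The part linear in frequency only normalizes the quasiparticle state, and it drops out of the trace. What remains is quadratic in the small energies $\varepsilon\sim\omega\sim T$. This includes the thermal correction to internal fermion lines, which is of order $T^2$ for $\tau\ll\beta$. After integration over time, each insertion contributes $O(t)$ to $\ln Z$. A logarithm can arise only where the cluster separates into the parts counted in Eq.~\eqref{eq:cost}.

\emph{Consequences.} A history that spends a time of order $\beta$ in both branches contains at least two odd clusters. Its relative weight is at most $t^{9/4}$, up to logarithms, which gives Eq.~\eqref{eq:two}. Within one branch, two clusters with $\ell_i=2$ contribute at order $t$. This is the diagram in Eq.~\eqref{eq:int}. Every other configuration with long fermion lines is $o(t)$.

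For $|E_\pol-E_\mol|\gg T$, a visit to the upper branch is short and belongs to a cluster. The same counting, with $T$ replaced by $|E_\pol-E_\mol|$, shows that the parameters in Eq.~\eqref{eq:F} remain differentiable as $x\to x_0$. Finally, applying $T\partial_T$ or $T\partial_{E_\alpha}$ to a diagram does not change its scaling. The expansions may therefore be differentiated as in Eqs.~\eqref{eq:Ca} and~\eqref{eq:slope}.

In two dimensions, each line decays as $(k_Fr)^{-1/2}$. Taking $\gamma_i=1/2$ for $\ell_i=2$ and $\gamma_i=3/4$ otherwise, the three costs in Eq.~\eqref{eq:cost} become $t^{1/4}$, $t^{3/8}$ and $t^{7/8}$. The same diagram is again the leading one, now of order $t^{1/2}$.

\section{Recoil correction}\label{app:recoil}

In the frame of the impurity~\cite{Lee1953}, the Hamiltonian is $\hat H_s+({\bf P}-\hat{\bf P}_f)^2/2M$. Here $\hat H_s$ describes a static scatterer with bare coupling $g$, $\hat{\bf P}_f$ is the momentum of the fermions, and ${\bf P}$ is conserved. The sum over ${\bf P}$ is a Gaussian average with $\langle P_iP_j\rangle=MT\delta_{ij}$. We need $\hat{\bf P}_f^2/2M$ to first order and ${\bf P}\cdot\hat{\bf P}_f/M$ to second order. At fixed $g$, this gives
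\begin{align}
\delta F=\frac1{2M}\left[\langle\hat{\bf P}_f^2\rangle-T\int_0^\beta d\tau\,\langle\hat{\bf P}_f(\tau)\cdot\hat{\bf P}_f(0)\rangle\right].
\end{align}
Let $i$ and $j$ label the single-particle eigenstates of $\hat H_s$, with occupations $n_i$, and let $\omega=\epsilon_j-\epsilon_i$. Wick's theorem and symmetrization in $i,j$ yield
\begin{align}\label{eq:sum}
\delta F&=\frac1{2M}\sum_{ij}|\p_{ij}|^2\left[n_i(1-n_j)-\frac{T(n_i-n_j)}\omega\right]\nn\\
&=\frac1{4M}\sum_{ij}|\p_{ij}|^2(n_i-n_j)L\Big(\frac\omega{2T}\Big).
\end{align}
The weight of $|\p_{ij}|^2$ vanishes as $\omega^2$. Since $\omega\,\p_{ij}$ is, up to a phase, a matrix element of the force on the impurity, the sum has no extensive part.

The force connects only $s$ and $p$ waves. An $s$-wave state behaves as $\psi_i\simeq Q_i/4\pi r$ near the origin, and it obeys $(-\nabla^2/2m-\epsilon_i)\psi_i=Q_i\delta({\bf r})/2m$. The $p$-wave states $\psi_j$ are free. Taking the overlap of this equation with $\nabla\psi_j$ gives
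\begin{align}
|\p_{ij}|^2=\frac{|Q_i|^2\,|\nabla\psi_j(0)|^2}{4m^2\omega^2}.
\end{align}
The required spectral sums are
\begin{align}
\sum_i|Q_i|^2\delta(\epsilon-\epsilon_i)&=\rho(\epsilon),\\
\sum_j|\nabla\psi_j(0)|^2\delta(\epsilon'-\epsilon_j)&=\frac{mk'^3}{2\pi^2}.
\end{align}
Counting both orderings of the pair in Eq.~\eqref{eq:sum}, we obtain the term containing $L$ in Eq.~\eqref{eq:F1}.

It remains to hold $a$ fixed instead of $g$. By Eq.~\eqref{eq:g}, replacing $m$ by $m_r$ changes $1/g$ by $-(m^2/M)(1/2\pi a-\Lambda/\pi^2)$. Since $\partial\Delta F/\partial g^{-1}=-C_s/4m^2$, the free energy changes by
\begin{align}
\frac{C_s}{8\pi Ma}-\frac{C_s\Lambda}{4\pi^2M}.
\end{align}
With $\int_0^{\Lambda^2/2m}d\epsilon'\,k'^3/\epsilon'^2=4m\Lambda$, these are the other two terms of Eq.~\eqref{eq:F1}, and the cutoff dependence cancels. The corresponding cancellation for the ground-state energy appears in Ref.~\cite{Ramos2026b}.

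As a check, take $T=0$ with only the bound state occupied. Equation~\eqref{eq:F1} gives $1/Ma^2-3/2Ma^2=-1/2Ma^2$, which is the exact recoil correction to the dimer energy $-1/2m_ra^2$.

\begin{thebibliography}{99}

\bibitem{Massignan2014} P. Massignan, M. Zaccanti, and G. M. Bruun, Rep. Prog. Phys. \textbf{77}, 034401 (2014).

\bibitem{Schirotzek2009} A. Schirotzek, C.-H. Wu, A. Sommer, and M. W. Zwierlein, Phys. Rev. Lett. \textbf{102}, 230402 (2009).

\bibitem{Yan2019} Z. Yan, P. B. Patel, B. Mukherjee, R. J. Fletcher, J. Struck, and M. W. Zwierlein, Phys. Rev. Lett. \textbf{122}, 093401 (2019).

\bibitem{Ness2020} G. Ness, C. Shkedrov, Y. Florshaim, O. K. Diessel, J. von Milczewski, R. Schmidt, and Y. Sagi, Phys. Rev. X \textbf{10}, 041019 (2020).

\bibitem{Prokofev2008} N. Prokof'ev and B. Svistunov, Phys. Rev. B \textbf{77}, 020408(R) (2008); \textbf{77}, 125101 (2008).

\bibitem{Punk2009} M. Punk, P. T. Dumitrescu, and W. Zwerger, Phys. Rev. A \textbf{80}, 053605 (2009).

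\bibitem{Combescot2009} R. Combescot, S. Giraud, and X. Leyronas, EPL \textbf{88}, 60007 (2009).

\bibitem{Vlietinck2013} J. Vlietinck, J. Ryckebusch, and K. Van Houcke, Phys. Rev. B \textbf{87}, 115133 (2013).

\bibitem{Cui2020} X. Cui, Phys. Rev. A \textbf{102}, 061301(R) (2020).

\bibitem{Parish2021} M. M. Parish, H. S. Adlong, W. E. Liu, and J. Levinsen, Phys. Rev. A \textbf{103}, 023312 (2021), arXiv:2011.08478.

\bibitem{Liu2020} W. E. Liu, Z.-Y. Shi, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. \textbf{125}, 065301 (2020); W. E. Liu, Z.-Y. Shi, M. M. Parish, and J. Levinsen, Phys. Rev. A \textbf{102}, 023304 (2020).

\bibitem{Ramachandran2024} S. Ramachandran, S. Jensen, and Y. Alhassid, arXiv:2410.00886.

\bibitem{Ramos2026a} E. Ramos Rodr\'iguez, E. Dizer, X. Chen, and R. Schmidt, arXiv:2608.30539.

\bibitem{Gong2026} B. Gong, arXiv:2609.03656.

\bibitem{Ramos2026b} E. Ramos Rodr\'iguez, G. Orso, and K. Van Houcke, arXiv:2612.34543.

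\bibitem{Tan2008} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).

\bibitem{Bruun2010} G. M. Bruun and P. Massignan, Phys. Rev. Lett. \textbf{105}, 020403 (2010).

\bibitem{Bruun2008} G. M. Bruun, A. Recati, C. J. Pethick, H. Smith, and S. Stringari, Phys. Rev. Lett. \textbf{100}, 240406 (2008).

\bibitem{Sols1987} F. Sols and F. Guinea, Phys. Rev. B \textbf{36}, 7775 (1987).

\bibitem{Rosch1999} A. Rosch, Adv. Phys. \textbf{48}, 295 (1999).

\bibitem{Borgs1990} C. Borgs and R. Koteck\'y, J. Stat. Phys. \textbf{61}, 79 (1990).

\bibitem{Trefzger2014} C. Trefzger and Y. Castin, Phys. Rev. A \textbf{90}, 033619 (2014).

\bibitem{Chubukov2006} A. V. Chubukov, D. L. Maslov, and A. J. Millis, Phys. Rev. B \textbf{73}, 045128 (2006).

\bibitem{Pollet2012} L. Pollet, Rep. Prog. Phys. \textbf{75}, 094501 (2012).

\bibitem{Hanggi2008} P. H\"anggi, G.-L. Ingold, and P. Talkner, New J. Phys. \textbf{10}, 115008 (2008).

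\bibitem{Beth1937} E. Beth and G. E. Uhlenbeck, Physica \textbf{4}, 915 (1937).

\bibitem{Massignan2012} P. Massignan, EPL \textbf{98}, 10012 (2012).

\bibitem{Trefzger2012} C. Trefzger and Y. Castin, Phys. Rev. A \textbf{85}, 053612 (2012).

\bibitem{Lee1953} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).

\end{thebibliography}

\end{document}
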